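\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lead}{lead}

\title{Anisotropy of Symmetric Simplicial Complexes and the Generalised Lower Bound Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruickshank, Jackson and Tanigawa proved that a simplicial $k$-circuit with a free involution satisfies $g_2\geq\binom d2-d$, where $d=k+1\geq3$. We strengthen this theorem in three ways. For $k\geq 3$ we show that equality holds only for symmetrically stacked spheres, which completes the proof of a conjecture of Klee, Nevo, Novik and Zheng. For homology spheres with a free involution we prove $g_r\geq\binom dr-\binom d{r-1}$ for all $r\leq\min\{d/2,(d+7)/4\}$. This includes $g_3$ for every $d\geq 6$. We also determine the minimum number of faces of each dimension in such a sphere with a given number of vertices. The last two results extend theorems of Stanley on centrally symmetric polytopes. The proofs use a symmetric form of anisotropy in characteristic two.

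\medskip\noindent{\bf Keywords:} lower bound theorem, centrally symmetric sphere, simplicial circuit, face ring, anisotropy
\end{abstract}

\section{Introduction}

Consider a pure simplicial complex $\cS$ of dimension $k$ with $f_j$ faces of dimension $j$. We write $d=k+1$ throughout. The $h$-numbers and $g$-numbers of $\cS$ are determined by
\begin{equation}\label{eq:fh}
f_{j-1}=\sum_{i=0}^{j}\binom{d-i}{j-i}h_i\quad(0\leq j\leq d),\qquad g_r=h_r-h_{r-1}.
\end{equation}
In particular $g_2=f_1-df_0+\binom{d+1}2$. The inequality $g_2\geq0$ was found for polytopes by Barnette \cite{B}. Rigidity theory carried it to manifolds, pseudomanifolds and minimal cycles \cite{K87,T,F}. The inequalities $g_r\geq0$ for $r\leq d/2$ are now known for all simplicial spheres \cite{A,PP,APP,KX}.

Central symmetry forces more faces. Stanley \cite{S87} used the hard Lefschetz theorem for toric varieties to prove that the boundary of a centrally symmetric simplicial $d$-polytope satisfies
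\begin{equation}\label{eq:stanley}
g_r\geq\binom dr-\binom d{r-1}
\end{equation}
for $1\leq r\leq d/2$. He deduced lower bounds on all face numbers of such a polytope in terms of $f_0$, answering a conjecture of B\'ar\'any and Lov\'asz \cite{BL}. Klee, Nevo, Novik and Zheng \cite{KNNZ} showed that, for $d\geq4$, the polytopes with equality at $r=2$ come from the crosspolytope by symmetric stacking. They conjectured that neither the inequality for $r=2$ nor this characterisation needs convexity \cite[Conjecture 8.1]{KNNZ}.

Cruickshank, Jackson and Tanigawa \cite{CJT} proved the inequality in this conjecture for all $\Z_2$-symmetric simplicial circuits, a class containing all pseudomanifolds with a free involution. They derived it from a theorem on symmetric infinitesimal rigidity, and left the case of equality and the higher face numbers as open problems. For $r\geq3$ we know of no earlier proof of (\ref{eq:stanley}) for $\Z_2$-symmetric spheres in any dimension. The closest results are Stanley's bound $h_i\geq\binom di$ for Cohen--Macaulay complexes \cite{S87} and the study of its equality cases by Novik and Zheng \cite{NZ}.

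We prove the following extensions of the lower bound theorem of \cite{CJT}.
\begin{itemize}
\item A $\Z_2$-symmetric simplicial $k$-circuit with $k\geq3$ has $g_2=\binom d2-d$ if and only if it is a symmetrically stacked sphere (Theorem \ref{thm:g2}). This settles the remaining part of \cite[Conjecture 8.1]{KNNZ}.
\item Every $\Z_2$-symmetric homology $k$-sphere satisfies (\ref{eq:stanley}) whenever $d\geq\max\{2r,4r-7\}$ (Theorem \ref{thm:gr}).
\item Symmetrically stacked spheres minimise every face number among $\Z_2$-symmetric homology $k$-spheres with a given number of vertices (Theorem \ref{thm:f}). This proves \cite[Conjecture 7.3]{CJT} for homology spheres. For general circuits that conjecture is false when $k\geq5$ (Section \ref{sec:counter}).
\end{itemize}
We do not obtain (\ref{eq:stanley}) for all spheres in the remaining range $(d+7)/4<r\leq d/2$.

We work in characteristic two, where a point inversion sends each vertex and its partner to the same point. Stanley's antisymmetric part of the face ring is then replaced by the module $M$ of elements $f+f^*$, and (\ref{eq:stanley}) says that $\dim M_{r-1}\leq\dim M_r$. We study $M$ by the anisotropy method of Papadakis and Petrotou \cite{PP}, as developed in \cite{APP,KX}; Oba \cite{O} has used that method with other non-generic parameters. In our setting isotropic elements can exist, but they are tied to large crosspolytopes in $\cS$. A Borsuk--Ulam argument shows that these crosspolytopes meet pairwise, and a shadow argument then compares the two dimensions without producing a Lefschetz element.

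Section \ref{sec:pre} sets up the algebra and Section \ref{sec:aniso} describes the isotropic elements of $M$. Section \ref{sec:few} treats circuits with the fewest edges and Section \ref{sec:spheres} treats homology spheres. The lower bound theorems are deduced in Section \ref{sec:lbt}, and Section \ref{sec:close} discusses their limits.

\section{Preliminaries on Face Rings and Symmetry}\label{sec:pre}

\subsection{Symmetric simplicial complexes}

We follow the terminology of \cite{CJT}, except that facets are never repeated. We assume $k\geq2$ and identify a pure complex with its set of facets. A pure $k$-complex is a {\em simplicial $k$-cycle} if each $(k-1)$-face lies in an even number of facets, and a minimal non-empty cycle is a {\em simplicial $k$-circuit}. Circuits are strongly connected. The boundary matrix of a circuit has a one-dimensional kernel over $\F_2$, and hence over every field of characteristic two. A {\em homology $k$-sphere} is a pure $k$-complex in which the link of each face $F$, including $F=\emptyset$, has the $\F_2$-homology of a sphere of dimension $k-|F|$. Triangulated spheres are homology spheres, and homology spheres are circuits. The graph of $\cS$ is denoted by $G(\cS)$.

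A complex is {\em $\Z_2$-symmetric} if it carries a simplicial involution $*$ fixing no non-empty face. Thus $v$ and $v^*$ are distinct and non-adjacent. We always label the vertex set as $V=[n]\cup[n]^*$, where $[n]=\{1,\dots,n\}$, so that $f_0=2n\geq2d$. For $T\subseteq[n]$, let $\cB(T)$ be the boundary of the crosspolytope on $T\cup T^*$. Its facets contain one vertex from each orbit $\{v,v^*\}$ with $v\in T$.

A {\em symmetrically stacked $k$-sphere} is obtained from $\cB([d])$ by repeatedly replacing two facets $F,F^*$ by the cones over their boundaries from new vertices $v,v^*$. Each step adds two to $h_1,\dots,h_k$, so such a sphere has
\begin{equation}\label{eq:stacked}
h_i=\binom di+2(n-d)\qquad(1\leq i\leq k).
\end{equation}

For the rest of the paper $\cS$ is a $\Z_2$-symmetric simplicial $k$-circuit.

\subsection{Face rings under symmetry}

Let $\K=\F_2(a_{jv}:j,v\in[n])$ be a field of rational functions. Put $a_{jv^*}=a_{jv}$ and $p(v)=(a_{1v},\dots,a_{dv})$ for $v\in V$. Any $d$ of the vectors $p(1),\dots,p(n)$ are linearly independent. For a $d$-set $F\subseteq V$ let $[F]=\det(p(v):v\in F)$.

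Let $R=\K[x_v:v\in V]$. The face ring $\K[\cS]$ is the quotient of $R$ by the monomials whose support is not a face. The involution acts $\K$-linearly on both rings by $x_v^*=x_{v^*}$. We write
\[
\eps f=f+f^*,\qquad y_v=\eps x_v,\qquad \tau_j=\sum_{v\in[n]}a_{jv}x_v,\qquad \theta_j=\eps\tau_j=\sum_{v\in[n]}a_{jv}y_v .
\]
A set used as a subscript denotes a product, so $x_F=\prod_{v\in F}x_v$. Note that $x_v^2=x_vy_v$ in $\K[\cS]$. Define
\[
A=\K[\cS]/(\theta_1,\dots,\theta_d),\qquad M_i=\eps A_i,\qquad J=(y_1,\dots,y_n),
\]
and let $L\subseteq R_1$ be the span of $y_1,\dots,y_n,\tau_1,\dots,\tau_d$. Elements of $L$ are $*$-invariant in $A$, so $LM_i\subseteq M_{i+1}$. We write $L^e$ for the span of the products of $e$ elements of $L$.

Since $[F]\neq0$ for all $F\in\cS$, the forms $\theta_1,\dots,\theta_d$ are a linear system of parameters. We use the following standard facts, see \cite{S96}. The Hilbert series of $\K[\cS]$ is $\sum_ih_it^i/(1-t)^d$. If $\cS$ is a homology sphere, then $\theta_1,\dots,\theta_d$ is a regular sequence, $A_d\cong\K$, and multiplication $A_i\times A_{d-i}\to A_d$ is a perfect pairing.

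\begin{lemma}\label{lem:span}
For $0\leq c\leq s\leq d$, the image of $J^c$ in $A_s$ is spanned by the products $y_Ux_F$ in which $|U|=c$, $|F|=s-c$ and $U\cup F$ meets $s$ different orbits.
\end{lemma}
\begin{proof}
The image is spanned by products of $s$ factors of the form $y_v$ or $x_v$, at least $c$ of them of the first form. Suppose two factors belong to one orbit. Then the product is zero or, by $x_v^2=x_vy_v$, we may take one of the two to be $y_v$. Fewer than $d$ orbits occur in the product, so the relations $\theta_j=0$ express $y_v$ in terms of the $y_u$ whose orbits do not occur. Substituting increases the number of orbits and keeps at least $c$ factors of the first form. Once all orbits are different, we expand any surplus factors $y_v$.
\end{proof}

The next lemma is a characteristic two counterpart of Stanley's count in \cite{S87}.

\begin{lemma}\label{lem:dim}
We have $2\dim M_i=h_i-\binom di$ for $i=1,2$. If $\cS$ is a homology sphere, this holds for all $1\leq i\leq d$.
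\end{lemma}
\begin{proof}
Let $\Theta$ be the span of $\theta_1,\dots,\theta_d$ and consider the Koszul complex
\[
0\to{\textstyle\bigwedge^i}\Theta\to{\textstyle\bigwedge^{i-1}}\Theta\otimes\K[\cS]_1\to\dots\to\K[\cS]_i\to A_i\to0 .
\]
It is exact if $\cS$ is a homology sphere or $i=1$. For $i=2$ we need only check exactness at $\Theta\otimes\K[\cS]_1$. Suppose $\sum_j\theta_j\lambda_j=0$, where $\lambda_j=\sum_vq(v)_jx_v$ and $q:V\to\K^d$. Then $p(v)\cdot q(v)=0$ for each vertex $v$, and $p(u)\cdot q(v)=p(v)\cdot q(u)$ for each edge $uv$. Hence, for $F\in\cS$, the matrix $Z_F$ with $q(v)=Z_Fp(v)$ on $F$ is alternating. If $|F\cap F'|=d-1$, then $Z_F+Z_{F'}$ is alternating of rank at most one, and so is zero. By strong connectivity all the $Z_F$ equal one matrix $Z$. Thus $\lambda_j=\sum_lZ_{jl}\theta_l$, which is a Koszul relation.

Exactness and the Hilbert series give $\dim A_i=h_i$. All the maps commute with $\eps$, and $\eps^2=0$. Write $H(X)$ for $\ker\eps/\mathrm{im}\,\eps$ on a space $X$. For $j\geq1$ the involution permutes the monomial basis of $\K[\cS]_j$ freely, so
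\begin{equation}\label{eq:free}
H(\K[\cS]_j)=0 .
\end{equation}
It acts trivially on $\Theta$. Splitting the complex into short exact sequences, we obtain $H(A_i)\cong H(\bigwedge^i\Theta)=\bigwedge^i\Theta$. The lemma follows from $\dim A_i=2\dim M_i+\dim H(A_i)$.
\end{proof}

\subsection{The degree map}

The following construction is due to Brion \cite{Br}. We recall the argument, as in \cite{KX}, because our parameters are not generic.

\begin{lemma}\label{lem:deg}
There is a unique linear map $\deg:A_d\to\K$ with $\deg x_F=1/[F]$ for all $F\in\cS$. It is $*$-invariant.
\end{lemma}
\begin{proof}
Let $t=(t_1,\dots,t_d)$ be indeterminates. For $F\in\cS$, let $t^F$ be the vector indexed by $V$ and supported on $F$ with $\sum_vt^F_vp(v)=t$. For $f\in\K[\cS]_s$ put
\[
\pi(f)=\sum_{F\in\cS}\frac{f(t^F)}{[F]\prod_{v\in F}t^F_v}.
\]
If $F=U+v$, then $[F]t^F_v=\det(p(U),t)$ by Cramer's rule. On the hyperplane where this form vanishes, $t^F$ depends only on $U$. Each $U$ lies in an even number of facets, so the poles cancel and $\pi(f)$ is a homogeneous polynomial of degree $s-d$. In particular it is zero for $s<d$. As $\pi(\theta_jf)=t_j\pi(f)$, the map $\pi$ induces the required functional. Uniqueness follows from Lemma \ref{lem:span} with $c=0$, and invariance follows from uniqueness.
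\end{proof}

\begin{lemma}\label{lem:one}
If $m\in A_1$ and $\deg(mA_{d-1})=0$, then $m=0$.
\end{lemma}
\begin{proof}
Write $m=\sum_vm_vx_v$. For $F\in\cS$, let $q_F$ be the linear functional on $\K^d$ with $q_F(p(v))=m_v$ for $v\in F$. Fix a $(k-1)$-face $U$ and a facet $F_0\supset U$. In $A$ we have $m=\sum_vm'_vx_v$, where $m'_v=m_v+q_{F_0}(p(v))$ vanishes on $U$. For a facet $F=U+v$ we have $q_F+q_{F_0}=(m'_v/[F])\det(p(U),\cdot\,)$. Summing over the even number of such facets gives
\[
\sum_{F\supset U}q_F=\deg(mx_U)\det(p(U),\cdot\,)=0 .
\]
Since $\cS$ is a circuit, $q_F$ is independent of $F$. So $m$ is a combination of $\theta_1,\dots,\theta_d$.
\end{proof}

Let $\Phi:R_{2d}\to\K$ be the linear map with $\Phi(\mu^2)=(\deg\mu)^2$ for monomials $\mu\in R_d$, which is zero on all other monomials. It vanishes on monomials whose support is not a face. For a monomial $\nu$ and a form $f$ with $\nu f^2\in R_{2d}$, we have
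\begin{equation}\label{eq:phi}
\Phi(\nu f^2)=\begin{cases}\deg(\mu f)^2&\text{if $\nu=\mu^2$,}\\0&\text{if $\nu$ is not a square.}\end{cases}
\end{equation}
The next statement is the Parseval--Rayleigh identity. See \cite{Katz,AKOPP} for this identity and its history, and \cite{PP,KX} for its differential form.

\begin{lemma}\label{lem:PR}
For all $g\in R_d$ we have $\deg g=\Phi(\theta_1\cdots\theta_d\,g)$.
\end{lemma}
\begin{proof}
The right side vanishes when $g$ is a monomial not supported on a face. By (\ref{eq:phi}) with $f=\theta_j$, it also vanishes when $\theta_j$ divides $g$. It is therefore a functional on $A_d$. For $F\in\cS$, the only square monomial in $\theta_1\cdots\theta_dx_F$ is $x_F^2$, and its coefficient is $[F]$. So the functional takes the value $[F]/[F]^2$ at $x_F$, and Lemma \ref{lem:deg} applies.
\end{proof}

\section{Anisotropy of $\Z_2$-Symmetric Simplicial Circuits}\label{sec:aniso}

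For $f\in A_i$ and $g\in A_{d-i}$ we have $\deg(f\,\eps g)=\deg(g\,\eps f)$. Hence
\[
\langle\eps f,\eps g\rangle=\deg(f\,\eps g)
\]
is a well defined symmetric pairing of $M_i$ with $M_{d-i}$, and $\langle\lambda m,m'\rangle=\langle m,\lambda m'\rangle$ for $\lambda\in L$. If $i\leq d/2$, each $w\in L^{d-2i}$ gives a symmetric bilinear form $B_w(m,m')=\langle m,wm'\rangle$ on $M_i$. We call $m\in M_i$ {\em isotropic} if $B_w(m,m)=0$ for every $w\in L^{d-2i}$.

\begin{theorem}\label{thm:aniso}
Let $1\leq i\leq d/2$ and let $m\in M_i$ be isotropic. Then $\deg(mf)=0$ for every $f\in J^{i-1}$ of degree $d-i$.
\end{theorem}
\begin{proof}
Put $e=d-2i$ and write $m=\eps g$ with $g\in R_i$. By (\ref{eq:free}) we have $gg^*=\eps h$ in $\K[\cS]$ for some $h$. So for $w\in L^e$ we have $\deg(wgg^*)=\deg\eps(wh)=0$, and hence
\[
\deg(wg^2)=B_w(m,m)=0 .
\]

By Lemma \ref{lem:span} we may take $f=y_Ux_F$, where $U=\{u_1,\dots,u_{i-1}\}$, $F=\{v_0,\dots,v_e\}$ and all these vertices lie in different orbits. For $1\leq t\leq e$, choose a set $X_t$ containing one vertex of each orbit, with $v_{t-1},v_t^*\in X_t$. The form $\lambda_t=\sum_{v\in X_t}a_{t+1,v}x_v$ differs from $\tau_{t+1}$ by a combination of the $y_v$, so it belongs to $L$. Expand
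\[
\theta_1\cdots\theta_d\,\lambda_1\cdots\lambda_e=\sum_\alpha\alpha P_\alpha ,
\]
where $\alpha$ runs over the monomials of degree $d+e$ in the $a_{jv}$, and $P_\alpha\in\F_2[x_v:v\in V]$. Lemma \ref{lem:PR} gives $\sum_\alpha\alpha\,\Phi(P_\alpha g^2)=0$, and each $\Phi(P_\alpha g^2)$ is a square in $\K$ by (\ref{eq:phi}).

The squarefree monomials in the $a_{jv}$ form a basis of $\K$ over its subfield of squares. The monomial
\[
\alpha_0=\prod_{t=0}^{e}a_{t+1,v_t}\,a_{t+2,v_t}\ \prod_{l=1}^{i-1}a_{e+2l+1,u_l}\,a_{e+2l+2,u_l}
\]
is squarefree of degree $d+e$, so no other $\alpha$ has the same exponents modulo two. Therefore $\Phi(P_{\alpha_0}g^2)=0$.

We compute $P_{\alpha_0}$ one row of the matrix $(a_{jv})$ at a time. Rows $1$ and $e+2$ contribute $y_{v_0}$ and $y_{v_e}$, and rows $e+3,\dots,d$ contribute $y_U^2$. For $1\leq t\leq e$, the coefficient of $a_{t+1,v_{t-1}}a_{t+1,v_t}$ in $\theta_{t+1}\lambda_t$ is
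\[
y_{v_{t-1}}x_{v_t^*}+y_{v_t}x_{v_{t-1}}=\eps(x_{v_{t-1}}x_{v_t}).
\]
Modulo the monomials $x_vx_{v^*}$, we obtain
\[
P_{\alpha_0}=y_U^2\,y_{v_0}y_{v_e}\prod_{t=1}^e\eps(x_{v_{t-1}}x_{v_t})\equiv(y_U\,\eps x_F)^2=(\eps f)^2 .
\]
Thus $0=\Phi(P_{\alpha_0}g^2)=\deg(g\,\eps f)^2=\deg(mf)^2$.
\end{proof}

\begin{corollary}\label{cor:lef}
\begin{itemize}
\item[(a)] The only isotropic element of $M_1$ is $0$.
\item[(b)] There are $\lambda_1,\dots,\lambda_{d-2}\in L$ for which $B_{\lambda_1\cdots\lambda_{d-2}}$ is non-degenerate on $M_1$.
\item[(c)] $\dim M_i\geq\dim M_1=n-d$ for $1\leq i\leq d-1$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (a) follows from Theorem \ref{thm:aniso} and Lemma \ref{lem:one}.

For (b), take a basis $(b_l)$ of $L$ and put $\lambda_t=\sum_ls_{tl}b_l$ with new indeterminates $s_{tl}$. If the resulting form is degenerate, its radical contains a non-zero element $\sum_\nu\nu m_\nu$, where the $\nu$ are distinct monomials in the $s_{tl}$ and $m_\nu\in M_1$. When we pair this element with itself the cross terms cancel, leaving
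\[
\sum_{l_1,\dots,l_{d-2}}\ \sum_\nu s_{1,l_1}\cdots s_{d-2,l_{d-2}}\,\nu^2\,B_{b_{l_1}\cdots b_{l_{d-2}}}(m_\nu,m_\nu)=0 .
\]
The monomials here are distinct, so every $m_\nu$ is isotropic, contrary to (a). The determinant of the form is therefore a non-zero polynomial. Since $\K$ is infinite, we can specialise the $s_{tl}$ so that it stays non-zero.

By (b), multiplication by $\lambda_1\cdots\lambda_{i-1}$ embeds $M_1$ in $M_i$. Together with Lemma \ref{lem:dim}, this gives (c).
\end{proof}

\section{$\Z_2$-Symmetric Simplicial Circuits with Fewest Edges}\label{sec:few}

Lemma \ref{lem:dim} gives
\begin{equation}\label{eq:g2}
g_2(\cS)-\binom d2+d=2(\dim M_2-\dim M_1).
\end{equation}
We now study the circuits for which this number is zero. As in \cite{KNNZ}, we use the fact that all stresses are then symmetric, in the form (\ref{eq:sym}) below. The new step is to recover the stacked simplices as eigenvectors of commuting operators on $M_1$.

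\begin{lemma}\label{lem:vertex}
Suppose that $d\geq4$, $n>d$ and $\dim M_2=\dim M_1$. Then $G(\cS)$ has a vertex of degree at most $d$.
\end{lemma}
\begin{proof}
Let $Y\subseteq L$ be the span of the $y_v$. Its image in $A$ is $M_1$.

\begin{claim}\label{clm:ops}
There is $\ell\in Y$ such that $\ell M_1=M_2$ and $B=B_{\ell^{d-2}}$ is non-degenerate. The operators $D_\lambda$ on $M_1$ defined by $\lambda m=\ell D_\lambda m$, for $\lambda\in L$, commute and are self-adjoint for $B$.
\end{claim}
\begin{proof}[Proof of claim]
Take $\lambda_1,\dots,\lambda_{d-2}$ as in Corollary \ref{cor:lef}(b). Then $\lambda_1M_1=M_2$, and $\lambda_2$ is injective on $M_2$. So a general $\ell\in L$ maps $M_1$ bijectively to $M_2$ and is injective on $M_2$. For any $\ell$ with these two properties, the identity $\lambda\lambda'm=\ell^2D_\lambda D_{\lambda'}m$ shows that the operators commute. The identity $B_{\lambda_1\cdots\lambda_{d-2}}(m,m')=B(m,D_{\lambda_1}\cdots D_{\lambda_{d-2}}m')$ shows that $B$ is non-degenerate. Self-adjointness holds because $B(m,D_\lambda m')=B_{\ell^{d-3}\lambda}(m,m')$ is symmetric.

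It remains to move $\ell$ into $Y$. Over the algebraic closure $\overline\K$, a common eigenvector $m$ satisfies $D_\lambda m=\chi(\lambda)m$ for a linear map $\chi:L\to\overline\K$, which we call a {\em character}. There are finitely many characters, and they give all the eigenvalues of each $D_\lambda$. If $\chi$ vanished on $Y$, then $Jm=0$. This is impossible, because $\ell^2$ lies in the image of $J$ and $\ell^2m\neq0$. So $D_{\ell'}$ is invertible for some $\ell'\in Y$. Then $\ell'$ has the two properties above, and we replace $\ell$ by $\ell'$.
\end{proof}

Since $\ell M_1=M_2$,
\begin{equation}\label{eq:sym}
\text{every functional on $A_2$ that vanishes on $\ell A_1$ is $*$-invariant.}
\end{equation}
For $u\in V$, let $W(u)$ be the set of $v\in[n]$ such that $u$ is adjacent to both $v$ and $v^*$.

\begin{claim}\label{clm:small}
$G(\cS)$ has no clique of size $d+2$, and $|W(u)|\leq d$ for all $u\in V$.
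\end{claim}
\begin{proof}[Proof of claim]
Write $\ell=\sum_v\ell_vx_v$ and put $\hat p(v)=(p(v),\ell_v)\in\K^{d+1}$, so that $\hat p(v^*)=\hat p(v)$. Any $d+2$ vertices support a non-zero vector $\xi$ with $\sum_v\xi_v\hat p(v)=0$. If they form a clique, evaluation at $\xi$ is a functional on $A_2$ vanishing on $\ell A_1$. It distinguishes $x_v^2$ from $x_{v^*}^2$ whenever $\xi_v\neq0$, contrary to (\ref{eq:sym}).

Now suppose $U\subseteq W(u)$ has size $d+1$, and take such a $\xi$ supported on $U+u$. Define a functional $\omega$ by
\[
\omega(x_u^2)=\omega(x_{u^*}^2)=\xi_u,\qquad\omega(x_ux_v)=\omega(x_{u^*}x_v)=\xi_v\quad(v\in U),
\]
with value zero on all other quadratic monomials. For every vertex $v'$ we have $\sum_v\omega(x_{v'}x_v)\hat p(v)=0$. So $\omega$ is a functional on $A_2$ vanishing on $\ell A_1$. By (\ref{eq:sym}), $\xi_v=\omega(x_{u^*}x_{v^*})=0$ for all $v\in U$. This forces $\xi=0$, a contradiction.
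\end{proof}

\begin{claim}\label{clm:clique}
For each character $\chi$ there is a point $\xi\in\K^V$, whose support is a clique of size $d+1$, such that $\chi(\lambda)=\lambda(\xi)$ for all $\lambda\in L$.
\end{claim}
\begin{proof}[Proof of claim]
Work over $\overline\K$. Let $m$ be a common eigenvector for $\chi$, and put $\psi_v=\chi(y_v)$ and $b_j=\chi(\tau_j)$. Since $D_{y_v}\ell=y_v$, we have $B(m,y_v)=\psi_vB(m,\ell)$. As $B$ is non-degenerate, we can scale $m$ so that
\begin{equation}\label{eq:norm}
B(m,y_v)=\psi_v\qquad(v\in V).
\end{equation}
For $f\in A_s$ with $1\leq s\leq3$, put $\omega(f)=\deg(m\ell^{d-1-s}f)$. Then $\omega$ is $*$-invariant and $\omega(x_v)=\psi_v$. Also $\omega(\lambda f)=\chi(\lambda)\omega(f)$ when $\lambda\in L$ and $s\leq2$.

Write $\omega_{uv}=\omega(x_ux_v)$. We apply $\omega$ to $y_vx_u$, $\tau_jx_u$ and $\tau_j^2x_u$, using $\tau_j^2=\sum_{v\in[n]}a_{jv}^2x_vy_v$. For $1\leq j\leq d$ this gives
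\begin{equation}\label{eq:three}
\omega_{uv}+\omega_{uv^*}=\psi_u\psi_v,\qquad
\sum_{v\in[n]}a_{jv}\omega_{uv}=b_j\psi_u,\qquad
\sum_{v\in[n]}a_{jv}^2\psi_v\omega_{uv}=b_j^2\psi_u .
\end{equation}
Add the square of the second equation to $\psi_u$ times the third. By the first equation, the result is $\sum_{v\in[n]}a_{jv}^2\,\omega_{uv}\omega_{uv^*}=0$. Only terms with $v\in W(u)$ can be non-zero, and there are at most $d$ of them. Any $d$ of the vectors $(a_{1v}^2,\dots,a_{dv}^2)$, $v\in[n]$, are independent. Hence $\omega_{uv}\omega_{uv^*}=0$ for all $u,v\in V$.

Since $\chi(\ell)=1$, we can fix $u$ with $\psi_u\neq0$. Put $\xi_v=\omega_{uv}/\psi_u$. By (\ref{eq:three}), $\lambda(\xi)=\chi(\lambda)$ for all $\lambda\in L$. Let $v$ and $t$ be distinct vertices in the support $C$ of $\xi$. Then $\omega_{uv^*}=\omega_{ut^*}=0$ and $\psi_v,\psi_t\neq0$. Applying $\omega$ to the polynomial identity
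\[
x_ux_{v^*}y_t+x_vx_{t^*}y_u+x_tx_{u^*}y_v=\eps(x_uy_vy_t+x_ux_vx_t)
\]
gives $\psi_u\omega_{vt^*}=0$. So $\omega_{vt}=\psi_v\psi_t\neq0$, and $vt$ is an edge. Thus $C$ is a clique.

We have $\theta_j(\xi)=\chi(\theta_j)=0$ for $j\leq d$, so $|C|\geq d+1$. Claim \ref{clm:small} gives $|C|=d+1$. The equations $\theta_j(\xi)=0$ and $\ell(\xi)=1$ now determine $\xi$ from $C$, so $\xi\in\K^V$.
\end{proof}

All characters therefore take values in $\K$. If $m\in M_1$ is a common eigenvector with associated point $\xi$, then $B_w(m,m)=w(\xi)B(m,m)$ for all $w\in L^{d-2}$. So $B(m,m)\neq0$ by Corollary \ref{cor:lef}(a). Passing repeatedly to orthogonal complements, we find a $B$-orthogonal basis $m_1,\dots,m_{n-d}$ of common eigenvectors, scaled as in (\ref{eq:norm}). Let $\xi^i$ be the point associated with $m_i$, let $C_i$ be its support, and put $c_i=1/B(m_i,m_i)$. Then
\begin{equation}\label{eq:diag}
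\deg(y_ux_vw)=B_w(y_u,y_v)=\sum_ic_i\,y_u(\xi^i)\,y_v(\xi^i)\,w(\xi^i)\qquad(w\in L^{d-2}).
\end{equation}
Define a functional on $R_d$ by
\[
\Omega(f)=\deg f+\sum_ic_i\,(\eps f)(\xi^i).
\]
It vanishes on monomials whose support is not a clique. Since $w^*(\xi^i)=w(\xi^i)$, equation (\ref{eq:diag}) says that $\Omega(y_ux_vw)=0$ for all $w\in L^{d-2}$.

\begin{claim}\label{clm:omega}
$\Omega$ vanishes on $J\cap R_d$.
\end{claim}
\begin{proof}[Proof of claim]
Suppose not. Choose $s\geq1$ least such that $\omega(f)=\Omega(y_uwf)$ is a non-zero functional on $R_s$ for some $u\in V$ and $w\in L^{d-1-s}$. Then $s\geq2$, and $\omega$ vanishes on $LR_{s-1}$. It follows that $\omega$ vanishes on multiples of $x_v^2=x_vy_v+x_vx_{v^*}$. Also, its value on a monomial is unchanged when a factor $x_v$ is replaced by $x_{v^*}$. So there is a set $U\subseteq[n]$ of size $s-1$ such that $\omega(x_vx_U)\neq0$ for some $v\in[n]$. Fix $u'\in U$. Every such $v$ lies in $W(u')$, so there are at most $d$ of them. But the equations $\omega(\tau_jx_U)=0$ for $j\leq d$ give $\sum_{v\in[n]}\omega(x_vx_U)p(v)=0$, a contradiction.
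\end{proof}

Let $F$ be a facet of $\cB(T)$, where $T\subseteq[n]$ and $|T|=d$. By Claim \ref{clm:omega}, the number $\gamma_T=[F]\,\Omega(x_F)$ depends only on $T$. By Cramer's rule, the coordinates $\xi^i_v$ for $v\in C_i$ are proportional to the minors $[C_i-v]$. So $[F]\,x_F(\xi^i)$ is constant on the $d$-subsets of $C_i$, and zero on all other $d$-sets. Identifying complexes with their indicator vectors, the definition of $\Omega$ now gives
\begin{equation}\label{eq:sum}
\cS=\sum_T\gamma_T\,\cB(T)+\sum_{i=1}^{n-d}c_i'\,(\partial C_i+\partial C_i^*)
\end{equation}
for some $c'_i\in\K$, where $\partial C$ is the boundary of the simplex $C$.

We next show that at most one $\gamma_T$ is non-zero. If $\gamma_T\neq0$, the facets of $\cB(T)$ are cliques, so $G(\cB(T))\subseteq G(\cS)$. Fogelsanger's theorem \cite{F} states that the graph of a simplicial $k$-circuit with $k\geq2$ is generically rigid in $\R^d$. Hence, at a generic real configuration, both graphs have a stress space of dimension $\binom d2-d>0$, and these spaces coincide. Since $\cB(T)$ is vertex-transitive, $T\cup T^*$ is exactly the set of vertices incident with an edge that carries a non-zero value in some stress of $G(\cS)$. This determines $T$.

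Join two of the non-zero summands in (\ref{eq:sum}) if they share a facet. The sums over the resulting components are cycles with disjoint supports contained in $\cS$. Since $\cS$ is a circuit, one component sums to $\cS$, and so covers all $2n$ vertices. List its members so that each after the first shares a facet with an earlier one, starting with the crosspolytope if it is present. Each member after the first adds at most one vertex. Without the crosspolytope we would cover at most $d+2(n-d)<2n$ vertices. So the list consists of the crosspolytope and $2(n-d)$ simplex boundaries, each adding exactly one vertex. The last vertex added lies only in the last simplex, and hence has at most $d$ neighbours.
\end{proof}

\section{$\Z_2$-Symmetric Homology Spheres}\label{sec:spheres}

In this section $\cS$ is a homology sphere.

\subsection{Invariant crosspolytopes and their intersections}

Let $\cH$ be the simplicial complex of all $T\subseteq[n]$ such that $\cB(T)$ is a subcomplex of $\cS$. Crosspolytopes arise in a related way in \cite{NZ}, as the supports of symmetric stresses. Our first lemma is a version of the Borsuk--Ulam theorem.

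\begin{lemma}\label{lem:BU}
If $T,T'\in\cH$ are disjoint, then $|T|+|T'|\leq d$.
\end{lemma}
\begin{proof}
We may assume that both sets are non-empty. The subcomplex induced by $T\cup T^*$ is the $(|T|-1)$-sphere $\cB(T)$. By Alexander duality, the subcomplex $\cU$ induced by the other vertices has the $\F_2$-cohomology of a sphere of dimension $q=k-|T|$. Let $X$ be the quotient of its geometric realisation by $*$, and let $\eta\in H^1(X;\F_2)$ be the class of the double cover. By the Gysin sequence, multiplication by $\eta$ is injective on $H^j(X;\F_2)$ for all $j>q$. As $X$ is finite-dimensional, these groups vanish. But $\eta^{|T'|-1}$ is non-zero on the projective space $\cB(T')/*\subseteq X$. Hence $|T'|-1\leq q$.
\end{proof}

Let $z_v$ be the common image of $x_v$ and $x_{v^*}$ in $Q=\K[\cS]/J$. Then
\[
Q=\K[z_1,\dots,z_n]\big/\big(z_1^2,\dots,z_n^2,\ z_T:T\notin\cH\big).
\]
In characteristic two this is the exterior face ring of $\cH$, and $\tau_1,\dots,\tau_n$ is a generic basis of $Q_1$, with $\tau_l^2=0$. Order the monomials of each degree in $\tau_1,\dots,\tau_n$ lexicographically, with the power of $\tau_1$ first. Call $T\subseteq[n]$ {\em standard} if $\tau_T$ is not in the span of the earlier monomials in $Q$. Equivalently, $\tau_T$ is the first monomial on which some functional on $Q_{|T|}$ is non-zero.

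The standard sets form Kalai's exterior algebraic shifting of $\cH$. We need the fact that this family is shifted \cite[Theorem 3.1]{BK}: replacing an element of a standard set by a smaller one outside the set gives a standard set. The next lemma combines the preservation of intersection properties under algebraic shifting \cite{K02} with an argument of Frankl \cite{Fr}.

\begin{lemma}\label{lem:ballot}
If $T$ is standard and $|T|=j>d/2$, then $|T\cap[l]|>l/2$ for some $l\leq d$.
\end{lemma}
\begin{proof}
We first show that $|T\cup T'|\leq d$ for every standard $j$-set $T'$. For $\lambda\in Q_1$ put $\delta(\lambda)=\lambda\otimes1+1\otimes\lambda\in Q\otimes Q$. We have $\delta(z_v)^2=0$, and a product of $d+1$ different $\delta(z_v)$ is zero by Lemma \ref{lem:BU}. So every product of $d+1$ elements $\delta(\lambda)$ is zero. On the other hand,
\[
(\tau_{T\cap T'}\otimes1)\prod_{l\in T\cup T'}\delta(\tau_l)=\sum\tau_U\otimes\tau_{U'},
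\]
where the sum is over the pairs with $U\cup U'=T\cup T'$ and $U\cap U'=T\cap T'$. Take functionals $\varphi,\varphi'$ on $Q_j$ whose first non-vanishing monomials are $\tau_T,\tau_{T'}$, and extend them by zero in other degrees. If $|U|=j$ and $\tau_U$ is later than $\tau_T$, then $\tau_{U'}$ is earlier than $\tau_{T'}$. So $\varphi\otimes\varphi'$ takes the value $\varphi(\tau_T)\varphi'(\tau_{T'})\neq0$ on the sum, and $|T\cup T'|\leq d$.

Now suppose that $|T\cap[l]|\leq l/2$ for all $l\leq d$. Put $e=|T\cap[d]|$ and $q=\min\{j,d-e\}$. For each $t\leq q$, the $t$-th smallest element of $T$ exceeds the $t$-th smallest element of $[d]\setminus T$. Replacing the $q$ smallest elements of $T$ by the $q$ smallest elements of $[d]\setminus T$ therefore gives a standard set $T'$. Since $e\leq d/2<j$, we have $|T\cup T'|=\min\{2j,d+j-e\}>d$, a contradiction.
\end{proof}

\subsection{Main monotonicity theorem}

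For a subspace $N\subseteq M_i$, let $LN$ be the span of the products $\lambda m$ with $\lambda\in L$ and $m\in N$. Subspaces with $\dim LN<\dim N$ are the Hall-type obstructions in the theory of non-commutative rank \cite{FR}. We show that an extremal one consists of isotropic elements.

\begin{lemma}\label{lem:shrunk}
Suppose $1\leq i<d/2$ and $\dim M_{i+1}<\dim M_i$. Then some subspace $N\subseteq M_i$ consists of isotropic elements and satisfies $\dim LN<\dim N$.
\end{lemma}
\begin{proof}
Among the subspaces of $M_i$ that maximise $\dim N-\dim LN$, choose $N$ of least dimension. The maximum is positive because $LM_i\subseteq M_{i+1}$. Fix $w\in L^{d-2i-1}$, and let $\rho$ be the rank of the pairing $(m,m')\mapsto\langle wm,m'\rangle$ on $N\times LN$. Its left kernel $N'$ has codimension $\rho$ in $N$. For $m\in N$, $m'\in N'$ and $\lambda\in L$ we have $\langle wm,\lambda m'\rangle=\langle wm',\lambda m\rangle=0$. So $LN'$ lies in the right kernel, which has codimension $\rho$ in $LN$. Hence $N'$ is also a maximiser, and $\rho=0$. Thus $B_{w\lambda}(m,m)=0$ for all $m\in N$, $\lambda\in L$ and $w\in L^{d-2i-1}$.
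\end{proof}

The last step is a linear analogue of Katona's theorem on shadows of intersecting families \cite{Kat}. The injection it uses is the bracketing map of Greene and Kleitman \cite{GK}.

\begin{theorem}\label{thm:mono}
Let $1\leq i<d/2$. Suppose that $d\geq4i-3$, or that $\cH$ has no member of size $d-2i+2$. Then $\dim M_i\leq\dim M_{i+1}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:shrunk}, it is enough to prove that $\dim LN\geq\dim N$ for every subspace $N\subseteq M_i$ of isotropic elements.

The forms $y_1,\dots,y_n,\tau_1,\dots,\tau_n$ are a basis of $R_1$. Order the monomials $y^\beta\tau^\gamma$ of each degree by putting larger $|\beta|$ first. Break ties lexicographically, first by $y^\beta$ and then by $\tau^\gamma$. This order is compatible with multiplication. For non-zero $m\in A_s$, let $\lead(m)$ be the first monomial $\mu$ of degree $d-s$ with $\deg(m\mu)\neq0$. It exists because the multiplication pairing on $A$ is perfect. By Gaussian elimination, the dimension of a subspace of $A_s$ is the number of different leads of its non-zero elements. Moreover,
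\begin{equation}\label{eq:lead}
\text{if $\tau_l$ divides $\lead(m)$, then $\tau_lm\neq0$ and $\lead(\tau_lm)=\lead(m)/\tau_l$.}
\end{equation}

Let $m\in N$ be non-zero, with $\lead(m)=y^\beta\tau^\gamma$. Theorem \ref{thm:aniso} gives $|\beta|\leq i-2$, so $j=|\gamma|\geq d-2i+2$. The functional $f\mapsto\deg(my^\beta f)$ on $\K[\cS]_j$ vanishes on $J$, because monomials of larger $y$-degree come earlier. It is therefore a functional on $Q_j$, and its first non-vanishing monomial is $\tau^\gamma$. Hence $\tau^\gamma=\tau_T$ for a standard $j$-set $T$. If $\cH$ has no member of size $d-2i+2$, then $Q_j=0$, so no such $m$ exists and $N=0$. We may therefore assume that $d\geq4i-3$, which gives $j>d/2$.

Consider the function $s_T(l)=2|T\cap[l]|-l$ for $0\leq l\leq d$. Its maximum is positive by Lemma \ref{lem:ballot}. Let $l(T)$ be the first point at which the maximum is attained, so that $l(T)\in T\cap[d]$. Deleting $l(T)$ from $T$ lowers the function by two from $l(T)$ onwards and leaves it unchanged before that point. So $l(T)-1$ is the last point at which $s_{T-l(T)}$ attains its maximum. It follows that the map $T\mapsto T-l(T)$ is injective.

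Since $l(T)\leq d$, we have $\tau_{l(T)}m\in LN$. By (\ref{eq:lead}), this element has lead $y^\beta\tau_{T-l(T)}$. Different leads in $N$ thus give different leads in $LN$, and $\dim LN\geq\dim N$.
\end{proof}

\section{The Lower Bound Theorems}\label{sec:lbt}

The inequality in our first theorem is \cite[Theorem 6.2]{CJT}. The characterisation of equality extends \cite[Theorem 1.1]{KNNZ} from polytopes to all circuits.

\begin{theorem}\label{thm:g2}
Let $\cS$ be a $\Z_2$-symmetric simplicial $k$-circuit with $k\geq2$, and put $d=k+1$. Then $g_2(\cS)\geq\binom d2-d$. For $k\geq3$, equality holds if and only if $\cS$ is a symmetrically stacked sphere.
\end{theorem}
\begin{proof}
The inequality follows from (\ref{eq:g2}) and Corollary \ref{cor:lef}(c). Symmetrically stacked spheres attain it by (\ref{eq:stacked}).

Suppose that $k\geq3$ and equality holds. We use induction on $n$. If $n=d$, then $\cS$ is contained in the circuit $\cB([d])$, and so equals it. If $n>d$, Lemma \ref{lem:vertex} gives a vertex $v$ with at most $d$ neighbours. Its link is a non-empty $(k-1)$-cycle on at most $k+1$ vertices, so it is $\partial F$ for a $d$-set $F$. This set is a clique, so $F\cap F^*=\emptyset$. Also $F\notin\cS$, since otherwise $\cS$ would properly contain the cycle $\partial(F+v)$.

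Let $\cS'$ be obtained from $\cS$ by replacing the facets containing $v$ by $F$, and those containing $v^*$ by $F^*$. It is a $\Z_2$-symmetric cycle. Reversing the replacement turns a proper non-empty subcycle of $\cS'$ into one of $\cS$, so $\cS'$ is a circuit. Its graph is $G(\cS)-v-v^*$, so $g_2(\cS')=g_2(\cS)$. By induction $\cS'$ is symmetrically stacked, and hence so is $\cS$.
\end{proof}

Pseudomanifolds are simplicial circuits, so Theorem \ref{thm:g2} gives \cite[Conjecture 8.1]{KNNZ} in full.

\begin{theorem}\label{thm:gr}
Let $\cS$ be a $\Z_2$-symmetric homology $k$-sphere, put $d=k+1$, and let $2\leq r\leq d/2$. Suppose that $d\geq4r-7$, or that $\cS$ has no subcomplex $\cB(T)$ with $|T|=d-2r+4$. Then
\[
g_r(\cS)\geq\binom dr-\binom d{r-1}.
\]
In particular, $g_3(\cS)\geq\binom d3-\binom d2$ whenever $d\geq6$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:dim}, the difference between the two sides is $2(\dim M_r-\dim M_{r-1})$. Apply Theorem \ref{thm:mono} with $i=r-1$.
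\end{proof}

By (\ref{eq:stacked}), this bound is attained for every possible number of vertices.

\begin{theorem}\label{thm:f}
Let $\cS$ be a $\Z_2$-symmetric homology $k$-sphere with $2n$ vertices, where $k\geq2$, and put $d=k+1$. Then $h_i(\cS)\geq\binom di+2(n-d)$ for $1\leq i\leq k$, and
\[
f_j(\cS)\geq\begin{cases}2^{j+1}\binom d{j+1}+2(n-d)\binom dj&\text{if $1\leq j\leq k-1$,}\\[2pt]2^d+2k(n-d)&\text{if $j=k$.}\end{cases}
\]
If $k\geq3$ and equality holds for some $j$, then $\cS$ is a symmetrically stacked sphere.
\end{theorem}
\begin{proof}
The bounds on $h_i$ follow from Lemma \ref{lem:dim} and Corollary \ref{cor:lef}(c), and we have $h_0=h_d=1$. So each $h$-number of $\cS$ is at least that of a symmetrically stacked sphere with $2n$ vertices. The coefficients in (\ref{eq:fh}) are positive, so the same holds for the face numbers. The displayed values are the face numbers of such a sphere. Finally, $h_2$ occurs in the expression for every $f_j$ with $j\geq1$. Equality for one $j$ therefore forces $g_2(\cS)=\binom d2-d$, and Theorem \ref{thm:g2} applies.
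\end{proof}

\section{Closing Remarks}\label{sec:close}

\subsection{Higher dimensional faces of simplicial circuits}\label{sec:counter}

Conjecture 7.3 of \cite{CJT} proposes the face number bounds of Theorem \ref{thm:f} for all $\Z_2$-symmetric circuits. They already fail for manifolds. For large $n$, take the vertex set $\Z/2n\Z$ and the facets
\[
\{i,i+1,\dots,i+d\}\setminus\{i+l\}\qquad(i\in\Z/2n\Z,\ 1\leq l\leq k).
\]
This familiar complex is the boundary of a cyclic chain of $d$-simplices, and it triangulates a sphere bundle over the circle (compare \cite{Ku}). It is therefore a simplicial $k$-circuit, and $i\mapsto i+n$ is a free involution on it. It has $2nk$ facets, whereas the proposed bound is $2nk+2^{k+1}-2k(k+1)$. The proposed bound is larger for every $k\geq5$.

\subsection{The remaining $g$-numbers}

Theorem \ref{thm:gr} leaves (\ref{eq:stanley}) open for homology spheres when $2r\leq d\leq4r-8$. The first such case is $d=8$, $r=4$. A counterexample would have to contain $\cB(T)$ for some $T$ of size $d-2r+4\leq d/2$. Lemma \ref{lem:BU} does not force crosspolytopes of this size to meet, and this is the only point at which our argument needs $d\geq4r-7$.

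\subsection{Rigidity over the reals}

Our results concern face numbers. We do not prove the conjectures of \cite[Section 7]{CJT} on half-turn symmetry and on redundant rigidity in $\R^{k+1}$. The second was suggested there as a route to the equality case of Theorem \ref{thm:g2}, which we have reached by a different argument.

\end{document}
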